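# Anomalous scaling in the exact ground state of coupled chains

Claude

*Autonomous unpublished manuscript*

We consider a three dimensional array of metallic chains with Coulomb interaction of arbitrary strength and weak inter-chain hopping $t_\perp$. We prove that at zero temperature the Green's function has the Luttinger liquid form, with an explicit error bound, for distances and imaginary times up to $|t_\perp|^{-\nu}$. Here $\nu$ is any number below $\nu_*=1/\max\{1-\gamma_\perp,\frac12\}>1$, and $1+\gamma_\perp$ is the dimension of the hopping operator. Nothing is assumed about the phase of the ground state. The rescaled spectral function therefore converges to a homogeneous, spin-charge separated form, in a regime that is parametrically larger than higher-dimensional bosonization predicts.

---

Kopietz, Meden, and Schönhammer [1,2] have proposed that weakly coupled chains realize the relation $G(s\mathbf k,s\omega)=s^{\gamma-1}G(\mathbf k,\omega)$, which Chakravarty and Anderson [3] had postulated for the cuprates. Without hopping, Coulomb-coupled chains form a Luttinger liquid (LL) [4] with exponent $\gamma_{cb}$. For small dimensionless hopping $\theta$, Ref. [1] finds the same exponent at equal times for $1\ll r\ll\theta^{-1}$, and a quasi-particle residue $Z\propto\theta^{\gamma_{cb}}$. That calculation is approximate, and scaling at finite times was left as a conjecture. Scaling arguments [5] and theories for large coordination number [6] indicate that interactions push the crossover to longer distances, but they give no error bounds in three dimensions. The rigorous work known to us concerns two spinless chains at weak coupling [7]. The obstacle at zero temperature is that the expansion in $\theta$ is infrared divergent and the ground state is unknown. In this Letter we establish the scaling regime without determining the ground state.

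After stating the result, we prove it in four steps. We first decompose the boson field into length scales. Second, we bound the effect of the hopping at each scale, using the flow equation of Ref. [8] truncated at finite order. Controlling such a truncation through a remainder equation for the force is an idea of Gubinelli and Meyer [9], developed for the massive sine-Gordon measure. Here there is neither a positive measure nor a mass. We replace positivity by *unitarity of the vertex operators*. In the third step we control the massless modes by combining the twist of Lieb, Schultz, and Mattis [10] with operator bounds in the spirit of Glimm and Jaffe [11]. Finally we apply these estimates to the Green's function.

The chains form a square lattice of spacing $a_\perp$ in a periodic cube of even side $L$. We set $\hbar=v_F=a_\perp=1$, $\theta=|t_\perp|$, and $g=e^2/\pi$. The label $\mu=(j,\alpha,\sigma)$ collects the chain, the direction of motion $\alpha=\pm$, and the spin $\sigma=\pm$. The densities obey $[\hat n_\mu(x),\hat n_{\mu'}(y)]=\delta_{\mu\mu'}\alpha\,\delta'(x-y)/2\pi i$, and $N_\mu=\int\hat n_\mu$ is an integer. As in Ref. [1], we linearize the dispersion and keep forward scattering. Up to a constant,

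$$H_0=\pi\sum_\mu\int dx\,\hat n_\mu^2+\frac12\sum_{\mu\mu'}\int dx\,dy\;\hat n_\mu(x)U_{j-j'}(x-y)\hat n_{\mu'}(y),\tag{1}$$

$$U(q,\mathbf q_\perp)=4\pi e^2\sum_{\mathbf G}\frac{e^{-a_0^2(\mathbf q_\perp+\mathbf G)^2/4}}{q^2+(\mathbf q_\perp+\mathbf G)^2}.\tag{2}$$

Here $\mathbf G$ runs over the transverse reciprocal lattice, and the component $\mathbf q=(q,\mathbf q_\perp)=0$ is removed by a neutralizing background. We apply the Gaussian form factor to all pairs of chains, with $0<a_0\le\frac13$, which includes the widths used in Ref. [2]. The electron operator is [12]

$$\psi_\mu(x)=\frac{W_{a,\mu}(x)}{\sqrt{2\pi a}},\qquad W_{a,\mu}=F_\mu e^{2\pi i\alpha N_\mu x/L}e^{i\Phi_{a,\mu}},\qquad \Phi_{a,\mu}=\frac{2\pi\alpha}{L}\sum_{q\ne0}\chi(qa)\frac{\hat n_\mu(q)}{iq}e^{iqx}.\tag{3}$$

The $F_\mu$ are unitary Klein factors. The cutoff $\chi$ is smooth, even, and nonincreasing in $|q|$, with $\chi=1$ for $|q|\le1$ and $\chi=0$ for $|q|\ge2$. Our bounds are uniform in $0<a\le1$.

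The full Hamiltonian is $H=H_0+V$, where $V=-t_\perp\sum\int dx\,\psi^\dagger_{j'\alpha\sigma}\psi_{j\alpha\sigma}$ connects nearest neighbors in the $y$-direction. Hopping along $z$ with an amplitude of modulus at most $\theta$ may be included. We write $E$ for the ground state energy and $\langle\ldots\rangle$ for the $T\to0$ limit of the grand canonical state. This state is represented by a vector $\Psi$, after purification if it is degenerate. For $\tau\ge0$ let

$$G_j(x,\tau)=\langle\psi_{j\alpha\sigma}(x)\,e^{-\tau(H-E)}\psi^\dagger_{0\alpha\sigma}(0)\rangle,\qquad r=\sqrt{x^2+\tau^2},$$

and let $G^{LL}$ denote $G_0$ at $\theta=0$. With $K=(1+2U/\pi)^{-1/2}$, and with transverse Brillouin zone (BZ) averages taken at $q=0$, define

$$\gamma_{cb}=\tfrac14\langle K+K^{-1}-2\rangle_{BZ},\qquad\gamma_\perp=\tfrac14\langle(K+K^{-1}-2)(1-\cos q_y)\rangle_{BZ},\qquad\nu_*=\frac1{\max\{1-\gamma_\perp,\frac12\}}.\tag{4}$$

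Since $\gamma_\perp>0$, we have $\nu_*>1$. Our result is the following. *For every $g>0$ and $1<\nu<\nu_*$ there are constants $C$ and $\theta_0>0$, independent of $a$, such that for $\theta<\theta_0$, all sufficiently large $L$, all $j$, and $1\le r\le\theta^{-\nu}$,*

$$\big|G_j(x,\tau)-\delta_{j0}\,G^{LL}(x,\tau)\big|\le C\,(\theta^\nu r)^{1/4}\,r^{-1-\gamma_{cb}}.\tag{5}$$

Because $|G^{LL}|$ is bounded above and below by multiples of $r^{-1-\gamma_{cb}}$, Eq. (5) bounds the *relative* error. Below, constants may depend on $g$, $a_0$, $\chi$, and $\nu$, but not on $\theta$, $a$, $L$, or the running length $\ell\le\theta^{-2}$.

We begin with the decomposition into scales. Apart from a term containing only the $N_\mu$, the operator $H_0$ describes oscillators with frequencies $|q|/K$ for charge and $|q|$ for spin. Replace each normal mode $b$ by a continuum of modes $b(v)$, $0\le v\le1$, of the same frequency. For $\ell\ge a$, define $\Phi_\ell$ and $W_\ell$ by substituting $\int_0^{\chi^2(q\ell)}b(v)\,dv$ for $\chi(qa)b$ in Eq. (3). For $\ell=a$ this is the original field. The additional modes do not occur in $V$ and stay in their vacuum.

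The free time-ordered contraction of $\Phi_\ell$ with $\Phi_{\ell'}$ then depends only on the larger of the two lengths, and we call it $\Gamma_{\max(\ell,\ell')}$. The Bogoliubov transformation gives, for $\dot\Gamma=-\ell\partial_\ell\Gamma_\ell$,

$$\begin{aligned}\dot\Gamma_{\mu\mu'}(x,\tau)&=\frac14\int_0^\infty\frac{dq}{q}\,\eta(q\ell)\Big[\langle e^{i\mathbf q_\perp\cdot(j-j')}c_K\rangle_{BZ}+\sigma\sigma'\delta_{jj'}\,c_{K=1}\Big],\\ c_K&=e^{-q|\tau|/K}\big[(K^{-1}+\alpha\alpha'K)\cos qx+i(\alpha+\alpha')\,\mathrm{sgn}\,\tau\,\sin qx\big].\end{aligned}\tag{6}$$

Here $\eta=-q\,\partial_q\chi^2\ge0$ is supported in $[1,2]$, and $\int\eta\,dq/q=1$. For finite $L$ the kernel is the periodization of Eq. (6). This does not increase the norms used below, and its pointwise effect vanishes as $L\to\infty$.

A *hop* $\zeta$ consists of an oriented bond, values of $\alpha$ and $\sigma$, and a space-time point. It carries charge $+1$ in the species it annihilates and $-1$ in the species it creates. The corresponding unitary operator is $W_\ell(\zeta)=W^\dagger_{\ell,\mu'}W_{\ell,\mu}$, and its amplitude in $V$ satisfies $|t_\zeta|\le\theta/2\pi a$. For a list $I$ of hops and electron operators, $\mathcal W_\ell(I)$ denotes the time-ordered product, and $\dot\Gamma(I,I')$ is Eq. (6) summed with the charges of two lists. Only lists of bounded length will occur in $\dot\Gamma$.

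For a function $h(\zeta)$ that is odd under reversal of the bond, put $h(I)=\sum_{\zeta\in I}h(\zeta)$ and

$$\|h\|_\ell=\int d\zeta\,\big(|h|+\ell\,|\nabla_{x,\tau}h|\big).$$

The integral includes the discrete labels, and jumps count with their total variation. With $\Lambda=1+\ln\max(\ell,1)$, we claim that

$$\|\dot\Gamma(I,\cdot)\|_\ell\le\begin{cases}C\ell^2&\text{if $I$ contains only hops,}\\ C\Lambda\ell^2&\text{in general.}\end{cases}\tag{7}$$

To see this, note that near $\mathbf q=0$ the function $K$ is $|\mathbf q|$ times a smooth positive function. It is smooth elsewhere, and $K-1=O(q^{-2})$ at large $q$, with each $q$-derivative gaining a power. Split the BZ smoothly into regions $|\mathbf q_\perp|\sim p=1,\frac12,\ldots$, stopping at $p\sim\min(1,1/\ell)$ with a region that contains the origin. In each region $K$ is of order $p$. The coefficients of $e^{\pm iqx}$ in $c_K$, and their derivatives with respect to $q\ell$ and $\mathbf q_\perp/p$, are therefore bounded by $Cp^{-1}e^{-|\tau|/Cp\ell}$.

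Each hop supplies a lattice difference, which is a factor $O(p)$. Integrating the modulus of the Fourier transform over $x$ and summing over $j$ gives a factor $O(\ell)$, and the $\tau$-integral gives $O(p\ell)$. For two hops a region thus contributes $C\ell^2p^2$. The terms with $\ell\partial_x$ and the jump at $\tau=0$ are no larger, while $\ell\partial_\tau$ costs a factor $1/p$. The sum over $p$ converges. If one hop is replaced by an electron, one power of $p$ is missing and the sum is $O(\Lambda)$. The spin term is treated in the same way with $p=1$. This proves Eq. (7).

We also need the damping factor

$$D(\ell',\ell)=\exp\Big[-\frac12\int_{\ell'}^{\ell}\mathrm{Re}\,\dot\Gamma(I,I)\,\frac{d\ell''}{\ell''}\Big].$$

At a space-time separation $z$, Eq. (6) gives $|\dot\Gamma(z)|\le C\ell/|z|$, by the decay in $\tau$ and a partial integration in $q$. It also gives $|\dot\Gamma(z)-\dot\Gamma(0)|\le C(|z|/\ell)^{1/2}$, because $\langle K^{-3/2}\rangle_{BZ}$ is finite. In $\dot\Gamma(0)$ we may replace $K$ by its value at $q=0$ for $\ell\ge1$, and by $1$ for $\ell<1$. The errors are $O(\ell^{-1/2})$ and $O(\ell^2)$, respectively.

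Up to a bounded error in $\ln D$, two entries of $I$ therefore contribute as if they coincided when their distance is at most $\ell$, and do not contribute otherwise. This relation is transitive, and so divides $I$ into clusters, unless some distance lies in $(\ell,2\ell]$. Such exceptional scales have bounded logarithmic measure. Hence, uniformly in the positions,

$$-\ln D(\ell',\ell)=\int_{\ell'}^{\ell}\frac{d\ell''}{\ell''}\sum_{\rm clusters}\Delta(m)+O(1).\tag{8}$$

Here $m_{j\alpha\sigma}$ is the total charge of a cluster, and $\Delta$ is the usual scaling dimension for coupled chains [13],

$$\Delta(m)=\frac18\big\langle K^{-1}|\tilde Q|^2+K|\tilde J|^2\big\rangle_{BZ}+\frac14\sum_{j\alpha}S_{j\alpha}^2 .\tag{9}$$

We have written $Q_j=\sum_{\alpha\sigma}m$, $J_j=\sum_{\alpha\sigma}\alpha m$, and $S_{j\alpha}=\sum_\sigma\sigma m$, and the tilde denotes the transverse Fourier transform. For $\ell''<1$ one sets $K=1$, so that $\Delta=\frac12\sum m^2$. For $\ell''\ge1$ an electron has dimension $(1+\gamma_{cb})/2$, and a hop has dimension $1+\gamma_\perp$. Composite clusters obey three inequalities.

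(i) *Two hops that are not mutually reverse have $\Delta\ge1$.* If their directions of motion agree, then $\tilde J=\pm\tilde Q$, and $K+K^{-1}\ge2$ gives $\Delta\ge\frac12\sum m^2\ge1$. Otherwise the last term in Eq. (9) equals $1$.

(ii) *An odd number of hops has $\Delta\ge\frac12$.* The sum of $S_{j\alpha}$ over each of the two sublattices is then odd.

(iii) *For $\ell''\ge1$, adding hops to an electron lowers its dimension by at most $\frac12$.* Since $\sum Q_j=\pm1$, either $Q$ is supported on one chain or $\sum Q_j^2\ge3$. The potential (2) satisfies $\langle K^{-1}\rangle_{BZ}\le1+3\min K^{-1}$ for all $g$ [14]. In both cases, therefore, $\Delta\ge\frac18(\langle K^{-1}\rangle_{BZ}-1)\ge\gamma_{cb}/2$.

A hop and its reverse have dimension zero, but they couple only to gradients. To exploit this, split a list of hops into single hops, at cost $1$ each, and mutually reverse pairs, at cost $d/\ell$ for a pair at distance $d$. Let $w_\ell(I)$ be the least total cost. This weight is subadditive and nonincreasing in $\ell$. A pair contributes a difference of $h$ to $h(I)$, so that

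$$\int dy\,|h(I+y)|\le C\,w_\ell(I)\,\|h\|_\ell,\tag{10}$$

where $y$ runs over translations in $x$, $\tau$, and $j$. For a list of $n\ge2$ hops and $\ell'\le\ell$, Eq. (8) gives

$$w_\ell(I)\,D(\ell',\ell)\le C\,(\ell'/\ell)^{d_n}\,w_{\ell'}(I),\qquad d_2=1,\quad d_3=\tfrac12,\quad d_n=0\ \ (n\ge4).\tag{11}$$

For $n=3$ this follows from (ii), because some cluster is always odd. For $n=2$ it follows from (i), unless the hops are mutually reverse. In that case $D$ supplies the decay at scales below their distance, and $w_\ell$ supplies it above.

We now turn to the second step. Choose $\beta$ with $1/\nu_*<\beta<1/\nu$, and an integer $N$ with $(N+1)\beta>2+\gamma_{cb}$. Define the running coupling

$$\epsilon_\ell=\theta\ell\quad(\ell\le1),\qquad\epsilon_\ell=\theta\ell^\beta\quad(\ell\ge1).$$

We consider only scales with $\epsilon_\ell\le1$. Note that $\frac12<\beta<1$, and that $\epsilon_{\ell'}\le(\ell'/\ell)^\beta\epsilon_\ell$ for $\ell'\le\ell$.

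For later use we allow a twist $t_\zeta\to t_\zeta e^{i\varphi(\zeta)}$, with $\varphi$ real and odd under reversal. The twisted Hamiltonian is $H[\varphi]$, and its ground state energy is $E[\varphi]$. The twist is either static, in which case we use the ground state of $H[\varphi]$, or it acts on $\Psi$ only during an imaginary time interval $[0,\tau]$.

We say that $X$ has scale $\ell$ if it is a time-ordered product of Klein factors and unitary exponentials linear in the $N_\mu$ and in the fields $\Phi_{\ell'}$ with $\ell'\ge\ell$. All operators inside a bracket are time-ordered together. Since $e^{-\tau(H-E)}$ is a contraction,

$$|\langle X\rangle|\le B,\tag{12}$$

regardless of the number of factors. Here $B=1$ in the static case, and $B=\max\{1,e^{\tau(E-E[\varphi])}\}$ otherwise. *This is the only information about the unknown state that enters this step.*

Introduce the force $f(h)=\int d\zeta\,t_\zeta h(\zeta)W_a(\zeta)$. If the scale of $X$ exceeds $\ell$, we have the exact identity

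$$\ell\partial_\ell\langle X\mathcal W_\ell(I)\rangle=\tfrac12\dot\Gamma(I,I)\langle X\mathcal W_\ell(I)\rangle-\big\langle X\mathcal W_\ell(I)\,f\big(\dot\Gamma(I,\cdot)\big)\big\rangle.\tag{13}$$

To derive it, expand in $V$ at finite $L$ and $T>0$, where the Dyson series converges because $V$ is bounded. Each term is the product of a zero-mode trace, which does not depend on $\ell$, and a Gaussian average. The latter depends on $\ell$ only through $\exp[-\frac12\Gamma_\ell(I,I)-\sum_\zeta\Gamma_\ell(I,\zeta)]$, where $\zeta$ runs over the hopping vertices. Differentiation and resummation give Eq. (13). The thermal corrections to the contractions vanish exponentially as $T\to0$, since all oscillator frequencies are at least $2\pi/L$.

For ordered lists of at most $N$ hops, define coefficients $u(I)$ by

$$\ell\partial_\ell u(I)=-\tfrac12\dot\Gamma(I,I)u(I)+\tfrac12\sum_{I=I_1I_2}\dot\Gamma(I_1,I_2)\,u(I_1)u(I_2).\tag{14}$$

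The sum runs over the cuts of $I$ into two nonempty consecutive parts. At $\ell=a$ we set $u(\zeta)=t_\zeta$, and $u=0$ for longer lists. The solution is $\prod t_\zeta$ times a translation invariant function. Replacing each $|t_\zeta|$ by $\theta/2\pi a$ in its modulus gives an invariant majorant $\bar u$. Let $\|u_n\|$ be the integral of $\bar u\,w_\ell$ over lists of length $n$, modulo translations. Then

$$\|u_n\|\le C\ell^{-2}\epsilon_\ell^{\,n}.\tag{15}$$

For $n=1$ this follows from Eq. (8) and $\beta\ge1-\gamma_\perp$. For $n\ge2$ we use induction. By Eqs. (7) and (10), the integral of $|\dot\Gamma(I_1,I_2)|$ over the relative position of the two lists is at most $C\ell^2\min(w_1,w_2)$, where $w_i=w_\ell(I_i)$. The joint list has weight at most $w_1+w_2$, and $\min(w_1,w_2)(w_1+w_2)\le2w_1w_2$. The source term in Eq. (14) therefore has norm at most $C\ell^{-2}\epsilon_\ell^n$. With Eq. (11),

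$$\|u_n\|\le C\int_a^\ell\frac{d\ell'}{\ell'}\Big(\frac{\ell'}{\ell}\Big)^{d_n}\frac{\epsilon_{\ell'}^{\,n}}{\ell'^2}.$$

Because $\beta>\frac12$, we have $n\beta+d_n>2$ for every $n\ge2$. The upper limit thus dominates, and Eq. (15) follows.

Now let $f_n(h)=\int_{|I|=n}u(I)h(I)\mathcal W_\ell(I)$, and define the remainders $f^{(k)}=f-\sum_{n=1}^kf_n$, with $f^{(0)}=f$. Equations (10), (12), and (15) give $|\langle Xf_n(h)\rangle|\le CB\ell^{-2}\epsilon_\ell^n\|h\|_\ell$. The remainder $f^{(N)}$ vanishes at $\ell=a$. When Eqs. (13) and (14) are combined, the terms with $\dot\Gamma(I,I)$ cancel, and the symmetry of $\dot\Gamma$ leaves

$$\ell\partial_\ell\langle Xf^{(N)}(h)\rangle=\sum_{n=1}^N\int_{|I|=n}u(I)h(I)\,\big\langle X\mathcal W_\ell(I)\,f^{(N-n)}\big(\dot\Gamma(I,\cdot)\big)\big\rangle.\tag{16}$$

Let $M_\ell$ be the supremum of $|\langle Xf^{(N)}(h)\rangle|/(B\|h\|_\ell)$ over all $h$ and all $X$ of scale $\ell$. It is finite by Eq. (12). The essential point is that *$X\mathcal W_\ell(I)$ again has scale $\ell$*, so that the estimate closes. By Eq. (7), the bracket on the right of Eq. (16) is at most $CB(\ell^2M_\ell+\epsilon_\ell^{N-n+1})$. Using $\|h\|_{\ell'}\le\|h\|_\ell$ for $\ell'\le\ell$, we obtain

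$$M_\ell\le C\int_a^\ell\frac{d\ell'}{\ell'}\Big[\epsilon_{\ell'}M_{\ell'}+\ell'^{-2}\epsilon_{\ell'}^{N+1}\Big].$$

Since $\int^\ell\epsilon_{\ell'}d\ell'/\ell'\le C$ and $(N+1)\beta>2$, Gronwall's inequality gives $M_\ell\le C\ell^{-2}\epsilon_\ell^{N+1}$. For every $X$ of scale $\ell$ we have thus proved

$$|\langle Xf^{(k)}(h)\rangle|\le CB\,\ell^{-2}\epsilon_\ell^{\,k+1}\|h\|_\ell,\qquad0\le k\le N.\tag{17}$$

The third step concerns the modes with wavelength above $\ell\ge1$. They may be strongly modified by the hopping, but we show that they hardly vary over distances $r\ll\ell$. Let $W=W_{\ell,\mu}(x)$, and let $\hat n_{\ell,\mu}=\alpha\partial_x\Phi_{\ell,\mu}/2\pi+N_\mu/L$ be the coarse-grained density. The commutation relations give, for every integer $k$ and every static twist $\varphi'$,

$$W^kH[\varphi']W^{-k}=H[\varphi'+k\varphi]+kP_\mu(x)+k^2\mathcal E,\tag{18}$$

where

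$$P_\mu=2\pi\hat n_{\ell,\mu}+\sum_{\mu'}U_{j-j'}*\hat n_{\ell,\mu'},\qquad\mathcal E=\frac1{L^3}\sum_{\mathbf q}\chi^2(q\ell)\Big(\pi+\frac U2\Big)\le\frac{C\Lambda}{\ell}.$$

The twist $\varphi$ lives on the bonds attached to $\mu$, where it equals

$$\varphi(y)=\pm\frac{2\pi}{L}\sum_{q\ne0}\frac{\chi^2(q\ell)-1}{iq}\,e^{iq(y-x)}.$$

The Klein signs and the zero-mode phase have been combined here into the term $-1$ in the numerator. The Fourier coefficients vanish for $|q|\le1/\ell$. Hence $\varphi$ jumps by $2\pi$ at $y=x$ and decays rapidly on the scale $\ell$. In particular, $h=\varphi\,1_{[0,\tau]}$ has $\|h\|_\ell\le C\ell^2$ for $\tau\le\ell$.

The function $E[s\varphi]$ is Lipschitz in $s$. Wherever it is differentiable, its derivative is $i\ell^{-1}\langle f(\varphi\,1_{[0,\ell]})\rangle$, evaluated in the twisted ground state. Equation (17) bounds this by $C\epsilon_\ell/\ell$. We can therefore choose $\omega_0=C\Lambda/\ell\ge1/\ell$ such that $\mathcal E\le\omega_0$ and $|E[s\varphi]-E|\le|s|\omega_0$ for all real $s$. Equation (18) with $\varphi'=(s-k)\varphi$ now yields the operator inequality

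$$H[s\varphi]+kP_\mu(x)\ge E-3k^2\omega_0,\qquad s=0,1,\quad k=\pm1,\pm2,\ldots\tag{19}$$

From now on we assume $\omega_0r\le\frac14$.

Consider first a separation in time. By Eq. (18), $\langle We^{-\tau(H-E)}W^\dagger\rangle=e^{-\tau\mathcal E}Y(1)$, where

$$Y(\lambda)=\langle\Psi|e^{-\tau(H[\varphi]+\lambda P_\mu-E)}|\Psi\rangle.$$

This function is entire, because $P_\mu$ is linear in the boson modes and the $N_\mu$, and so has relative bound zero with respect to $H_0$. Take $k=\lfloor(\omega_0\tau)^{-1/2}\rfloor\ge2$. Equation (19) and convexity give $|Y(\lambda)|\le e^3$ for $|\lambda|\le k$, and the Schwarz lemma gives $|Y(1)-Y(0)|\le C/k$.

To estimate $Y(0)$, switch on the twist $s\varphi$, $0\le s\le1$, in the interval $[0,\tau]$. The derivative with respect to $s$ is $-i\langle f(\varphi\,1_{[0,\tau]})\rangle$, with $B\le e^{1/4}$. Equation (17) then gives $|Y(0)-1|\le C\epsilon_\ell$. Altogether,

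$$0\le1-\langle We^{-\tau(H-E)}W^\dagger\rangle\le C\big[(\omega_0\tau)^{1/2}+\epsilon_\ell\big].\tag{20}$$

For a separation in space, $W(x)W^\dagger(0)$ equals $e^{iA}$ up to a phase of order $|x|/\ell$, where $A=2\pi\alpha\int_0^x\hat n_{\ell,\mu}$. Put $R=(H-E+\omega_0)^{-1}$ and $\|O\|_R=\|R^{1/2}OR^{1/2}\|$, so that $\|RO\Psi\|\le\|O\|_R$. Equation (19) with $s=0$ and $k=\pm1$ says that $\|P_\mu(x)\|_R\le3$ for all $\mu$ and $x$. Inverting the definition of $P_\mu$ gives

$$2\pi\hat n_{\ell,\mu}=P_\mu-(1-K^2)*\bar P,$$

where $\bar P$ is the mean over $\alpha$ and $\sigma$. The symbol $1-K^2$ is smooth and falls off as $q^{-2}$, so its kernel is integrable. Removing $\mathbf q=0$ changes the norm of this kernel by at most $1$. Hence $\|A\|_R\le C|x|$.

The continuity equation gives $[H_0,A]=\pm i[P_\mu(x)-P_\mu(0)]$. Since $P_\mu$ contains only wave-vectors $|q|\le2/\ell$, Bernstein's inequality gives $\|[H_0,A]\|_R\le C|x|/\ell$. Now write

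$$A\Psi=\omega_0RA\Psi+R[H_0,A]\Psi+R[V,A]\Psi.\tag{21}$$

The first two vectors have norm at most $C\omega_0|x|$. In the third, the commutator multiplies each hop attached to $\mu$ by a function $h_0(y)$. Up to a constant factor, $h_0$ is the indicator function of the interval between $0$ and $x$, smoothed on the scale $\ell$.

Inserting $R=\int_0^\infty d\tau'\,e^{-\tau'(H-E+\omega_0)}$, we find $\langle\Psi|e^{isA}R[V,A]|\Psi\rangle=\langle e^{isA}f(h)\rangle$. Here $h=h_0e^{\omega_0\tau}$ at negative times and $h=0$ otherwise. Since $\|h\|_\ell\le C|x|\ell$ and $e^{isA}$ has scale $\ell$, Eq. (17) bounds this term by $C\epsilon_\ell|x|/\ell$. From $\langle e^{iA}\rangle-1=i\int_0^1ds\,\langle e^{isA}A\rangle$ we conclude that $|\langle W(x)W^\dagger(0)\rangle-1|\le C\omega_0|x|$.

The Cauchy-Schwarz inequality for the positive operator $1-e^{-\tau(H-E)}$ combines this with Eq. (20) into

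$$\big|\langle W(x)\,e^{-\tau(H-E)}W^\dagger(0)\rangle-1\big|\le C\big[(\Lambda r/\ell)^{1/2}+\epsilon_\ell\big].\tag{22}$$

In the last step we follow the Green's function along the flow. Let $I_0$ be the list of its two electron operators. For lists $I$ of $0\le n\le N$ hops, define $o(I)$ by

$$\ell\partial_\ell o(I)=-\tfrac12\dot\Gamma(I_0I,I_0I)\,o(I)+\sum_{I=I_1I_2,\;I_2\ne\emptyset}\dot\Gamma(I_0I_1,I_2)\,o(I_1)u(I_2).\tag{23}$$

At $\ell=a$ we set $o(\emptyset)=1/2\pi a$, and all other coefficients vanish. Let $\Xi_\ell=\ell^{-1}$ for $\ell\le1$, and $\Xi_\ell=\min(\ell,r)^{-1-\gamma_{cb}}$ for $\ell\ge1$. The coefficient $o(\emptyset)$ does not depend on $\theta$. By Eq. (8), for $j=0$ its modulus is bounded above and below by multiples of $\Xi_\ell$. For $j\ne0$ the argument in (i) supplies an additional factor $r/\ell$ in the upper bound when $\ell\ge r$.

At scales below $r$ the two electrons lie in different clusters, and at most $n$ of these clusters contain hops. By (iii), the damping factor of $I_0I$ is therefore at most $C(\Xi_\ell/\Xi_{\ell'})(\ell/\ell')^{n/2}$. Inductively, Eqs. (7), (10), and (15) bound the integrated modulus of the source in Eq. (23) by $C(\Lambda\epsilon_\ell)^n\Xi_\ell$. Since $\beta>\frac12$, the upper limit again dominates the integral over scales, and

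$$\int_{|I|=n}|o(I)|\le C(\Lambda\epsilon_\ell)^n\,\Xi_\ell.\tag{24}$$

The operator $O_\ell=\sum_{n=0}^N\int o(I)\mathcal W_\ell(I_0I)$ satisfies $\langle O_a\rangle=G_j$. Equations (13) and (23) give

$$\ell\partial_\ell\langle O_\ell\rangle=-\sum_{n=0}^N\int_{|I|=n}o(I)\,\big\langle\mathcal W_\ell(I_0I)\,f^{(N-n)}\big(\dot\Gamma(I_0I,\cdot)\big)\big\rangle.$$

By Eqs. (7), (17), and (24), this is at most $C(\Lambda\epsilon_\ell)^{N+1}\Xi_\ell$. Because $(N+1)\beta>1+\gamma_{cb}$, its integral over scales obeys the same bound. The terms of $O_\ell$ with $n\ge1$ are estimated by Eqs. (12) and (24). For $\ell\ge r$ and $\Lambda\epsilon_\ell\le1$ we arrive at

$$G_j=o(\emptyset)\,\langle\mathcal W_\ell(I_0)\rangle+O\big(\Lambda\epsilon_\ell\,r^{-1-\gamma_{cb}}\big).\tag{25}$$

For $j=0$ the bracket is the one in Eq. (22). Both equations also hold without hopping, with the same $o(\emptyset)$. For $j\ne0$ the first term is $O(r^{-1-\gamma_{cb}}r/\ell)$. In either case,

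$$|G_j-\delta_{j0}G^{LL}|\le C\big[(\Lambda r/\ell)^{1/2}+\Lambda\epsilon_\ell\big]\,r^{-1-\gamma_{cb}}.$$

Finally choose $\ell=\sqrt{r\xi}$ with $\xi=\theta^{-1/\beta}$. Then $r/\ell=(r/\xi)^{1/2}$ and $\epsilon_\ell=(r/\xi)^{\beta/2}$. Since $r/\xi=\theta^{1/\beta-\nu}\,\theta^\nu r$ and $1/\beta>\nu$, the conditions $\Lambda\epsilon_\ell\le1$ and $\omega_0r\le\frac14$ hold for small $\theta$. The square bracket is at most $2\Lambda(r/\xi)^{1/4}\le C(\theta^\nu r)^{1/4}$. This proves Eq. (5). The two-sided bound on $G^{LL}$ follows from that on $o(\emptyset)$.

Equation (5) also determines the spectrum at real frequencies. By translation invariance,

$$G_j(x,\tau)=\int e^{iqx+i\mathbf k_\perp\cdot j-\omega\tau}\,d\rho(q,\mathbf k_\perp,\omega)$$

with a positive measure $\rho$ supported on $\omega\ge0$. Fix $a$, and let $s\to0$ and $\theta^\nu/s\to0$, with $L$ growing sufficiently fast. Equation (5), together with the integral of Eq. (6) over scales, shows that for $\tau>0$ the function $s^{-1-\gamma_{cb}}G_j(x/s,\tau/s)$ converges to a constant times

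$$\frac{\delta_{j0}}{\sqrt{\tau-i\alpha x}}\,\exp\Big\langle-\frac12\ln\Big(\frac\tau K-i\alpha x\Big)-\frac{K+K^{-1}-2}{8}\ln\Big(\frac{\tau^2}{K^2}+x^2\Big)\Big\rangle_{BZ}.\tag{26}$$

The continuity theorem for Fourier-Laplace transforms of positive measures then gives

$$s^{1-\gamma_{cb}}\rho(sq,\mathbf k_\perp,s\omega)\longrightarrow\rho_*(q,\omega)\tag{27}$$

after integration against any continuous function of compact support. The limit $\rho_*$ is the spectral function of Eq. (26). It is independent of $\mathbf k_\perp$ and homogeneous of degree $\gamma_{cb}-1$, and it contains the spin velocity $1$ separately from the charge velocities $1/K(0,\mathbf q_\perp)$. Exchanging $\psi$ and $\psi^\dagger$ in the proof gives the same statement for photoemission. *This establishes the dynamical scaling conjectured in Ref. [1], down to energies far below $\theta$.*

The bound also restricts what can happen at still lower energies. For $\theta^\nu\le\Omega\le1$, the local spectral weight below $\Omega$ is at most $e\,G_0(0,1/\Omega)\le C\Omega^{1+\gamma_{cb}}$. A quasi-particle band with residue $Z$ and velocity $v^*$ that extends up to energy $\theta^\nu$ must therefore satisfy $Z/v^*\le C\theta^{\nu\gamma_{cb}}$. A band with $Z\propto\theta^{\gamma_{cb}}$ and unrenormalized velocity up to energy $\theta$, as in Ref. [1], is thus excluded for the Hamiltonian considered here. Moreover, $G_0(0,2\tau)/G_0(0,\tau)$ is bounded below when $\tau$ is a small multiple of $\theta^{-\nu}$. Any single-particle gap is therefore at most $C\theta^\nu$.

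Our result shows that weakly coupled Coulomb chains display the LL Green's function in their exact ground state at every interaction strength. For $\gamma_\perp\le\frac12$, the exponent $\nu_*=1/(1-\gamma_\perp)$ is the one that scaling arguments [5] assign to the one-particle crossover. For larger $\gamma_\perp$, these arguments suggest a somewhat wider regime than our $\nu_*=2$. Their estimate from particle-hole pair hopping, $2/[1-\langle K(1-\cos q_y)\rangle_{BZ}]$, tends to $2$ as $g\to\infty$, so we do not expect a larger value to hold for all strong couplings. We have not proved that LL scaling breaks down beyond $\theta^{-\nu_*}$, and we have omitted backscattering, umklapp processes, and band curvature. Whether the system finally becomes a Fermi liquid or orders is left open. The scaling regime found here is present in either case.

---

[1] P. Kopietz, V. Meden, and K. Schönhammer, Phys. Rev. Lett. **74**, 2997 (1995).

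[2] P. Kopietz, V. Meden, and K. Schönhammer, Phys. Rev. B **56**, 7232 (1997).

[3] S. Chakravarty and P. W. Anderson, Phys. Rev. Lett. **72**, 3859 (1994).

[4] H. J. Schulz, J. Phys. C **16**, 6769 (1983).

[5] X. G. Wen, Phys. Rev. B **42**, 6623 (1990); C. Bourbonnais and L. G. Caron, Int. J. Mod. Phys. B **5**, 1033 (1991); D. Boies, C. Bourbonnais, and A.-M. S. Tremblay, Phys. Rev. Lett. **74**, 968 (1995).

[6] E. Arrigoni, Phys. Rev. Lett. **83**, 128 (1999); S. Biermann, A. Georges, A. Lichtenstein, and T. Giamarchi, *ibid.* **87**, 276405 (2001).

[7] V. Mastropietro, Phys. Rev. B **84**, 035109 (2011); see also L. C. Costa, A. Ferraz, and V. Mastropietro, arXiv:1103.2744.

[8] J. Polchinski, Nucl. Phys. B **231**, 269 (1984); D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987).

[9] M. Gubinelli and S.-J. Meyer, arXiv:2401.13648; S.-J. Meyer, arXiv:2607.20632.

[10] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

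[11] J. Glimm and A. Jaffe, J. Math. Phys. **13**, 1568 (1972).

[12] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981); J. von Delft and H. Schoeller, Ann. Phys. (Leipzig) **7**, 225 (1998).

[13] V. J. Emery, E. Fradkin, S. A. Kivelson, and T. C. Lubensky, Phys. Rev. Lett. **85**, 2160 (2000); A. Vishwanath and D. Carpentier, *ibid.* **86**, 676 (2001); S. Sur and K. Yang, Phys. Rev. B **96**, 075131 (2017).

[14] At $q=0$ we have $K^{-2}=1+8\pi g\Sigma$, where

$$\Sigma=\int_{b}^\infty du\,\Theta(u,q_y)\Theta(u,q_z),\qquad\Theta(u,p)=\sum_ne^{-u(p+2\pi n)^2},\qquad b=\frac{a_0^2}4\le\frac1{36}.$$

It suffices to show $\langle\sqrt\Sigma\rangle_{BZ}\le3\sqrt{\Sigma_{\min}}$. By Jacobi's product formula, $\Theta$ is smallest at $p=\pi$, so that $\Sigma_{\min}=\int_b^\infty\Theta(u,\pi)^2du\ge(2/\pi^2)e^{-\pi^2/18}>0.11$.

The terms with $\mathbf G\ne0$ have a BZ average of at most $\int_b^\infty e^{-\pi^2u}du/4\pi u$. At $b=\frac1{36}$ this integral is below $0.1$. For $u\le\frac1{36}$, Poisson summation gives $\Theta(u,\pi)^2\ge(1-2e^{-1/(4u)})^2/4\pi u\ge e^{-\pi^2u}/4\pi u$. The average of these terms is therefore at most $\Sigma_{\min}$ for all $b\le\frac1{36}$.

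The term with $\mathbf G=0$ is at most $|\mathbf q_\perp|^{-2}$. Comparison with a disk of the same area as the BZ gives $\langle|\mathbf q_\perp|^{-1}\rangle_{BZ}\le\pi^{-1/2}<0.57$. Hence $\langle\sqrt\Sigma\rangle_{BZ}\le0.57+\sqrt{\Sigma_{\min}}\le3\sqrt{\Sigma_{\min}}$.
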